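\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\GL}{\mathrm{GL}}

\title{Nearly Optimal Degree Bounds on Equations for Non-rigid Matrices and Small Linear Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that non-rigid matrices satisfy an equation whose degree is nearly linear in the sparsity. For every constant $\alpha<1/2$ and every $n\le s\le n^2/4$, some non-zero polynomial of degree $O(s\log(n^2/s))$ vanishes on all $n\times n$ matrices that are the sum of a matrix of rank at most $\alpha n$ and a matrix with at most $s$ non-zero entries. The degree must exceed $s$, so this is optimal up to the logarithm. The previous bound, due to Kumar and Volk, was $n^3$, and it required $\alpha<1/25$.

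The constant $1/2$ is a sharp threshold. In characteristic zero, for every constant $1/2<\alpha<1$, every equation has degree $\Omega(n^2)$ already when $s=n$, and this is tight. We also find out exactly when equations of polynomial degree exist: for rank $r=\alpha n$ with any constant $0<\alpha<1$, this happens if and only if $(n-r)^2-s=\Omega(n^2/\log n)$.

Finally, for $n\le s\le n^2/\log n$, we obtain an equation of degree $O(s\log n)$ for the matrices that have a linear circuit of size $s$ and arbitrary depth. This too is optimal up to the logarithm.
\end{abstract}

\section{Introduction}

\subsection{Equations and their degree}

Let $\F$ be an algebraically closed field. An \emph{equation} for a set $V\subseteq\F^N$ is a non-zero polynomial that vanishes on $V$, and $\Delta(V)$ denotes the least degree of an equation for $V$. Passing to the Zariski closure does not change $\Delta(V)$.

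When $V$ consists of objects of low complexity, an equation certifies a lower bound for every point at which it is non-zero. Such certificates are the subject of the theory of algebraic natural proofs \cite{FSV18,GKSS17}, and their degree is the first thing one would like to know about them. In this paper we determine $\Delta(V)$, up to a constant or a logarithmic factor, for non-rigid matrices and for small linear circuits in the main ranges of parameters.

\subsection{Rigid matrices}

Call a matrix \emph{$s$-sparse} if at most $s$ of its entries are non-zero. Let $V_{r,s}\subseteq\F^{n\times n}$ be the Zariski closure of the set of matrices $R+S$ with $\rank R\le r$ and $S$ $s$-sparse. These sums are the matrices that are not \emph{$(r,s)$-rigid}. Valiant \cite{Val77} showed that an $(\varepsilon n,n^{1+\delta})$-rigid matrix has no linear circuit of linear size and logarithmic depth, and that $V_{r,s}$ is a proper subvariety precisely when $s<(n-r)^2$.

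Kumar, Lokam, Patankar and Sarma \cite{KLPS14} proved that $\Delta(V_{r,s})\le n^{4n^2}$ for all $s<(n-r)^2$. Gesmundo, Hauenstein, Ikenmeyer and Landsberg \cite{GHIL16} improved this to a smaller exponential. They conjectured that, for fixed $0<\varepsilon,\delta<1$, each irreducible component of $V_{\varepsilon n,n^{1+\delta}}$ has an equation of polynomial degree. Kumar and Volk \cite{KV22} then proved that
\[
\Delta(V_{\varepsilon n,\varepsilon n^2})\le n^3\qquad\text{for }\varepsilon<1/25\text{ and large }n.
\]
To our knowledge this has remained the best bound; see \cite{Nar26} for a recent use of it.

There is an easy lower bound. A polynomial that vanishes on all $s$-sparse matrices has no monomial involving $s$ or fewer variables. Hence
\begin{equation}\label{eq:trivial}
\Delta(V_{r,s})>s.
\end{equation}
Our main theorem says that, for rank below $n/2$, this is essentially the truth. Logarithms are to base $2$.

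\begin{theorem}\label{thm:below}
Let $0<\eta<1/2$. For all integers $1\le r\le(1/2-\eta)n$ and $n\le s\le n^2/4$,
\[
s<\Delta(V_{r,s})\le O_\eta\left(s+s\cdot\frac{\log(n^2/s)}{\log(n/r)}\right).
\]
\end{theorem}

In particular $\Delta(V_{r,s})=O(s\log(n^2/s))$ throughout this range, and $\Delta(V_{r,s})=\Theta(s)$ if $r\le n^{1-\Omega(1)}$ or $s=\Omega(n^2)$. The restriction on the rank cannot be relaxed.

\begin{theorem}\label{thm:above}
Suppose $\F$ has characteristic zero, $0<\eta<1/2$ and $(1/2+\eta)n\le r<n$. Let $Q$ be a non-zero polynomial that vanishes on all matrices $D+R$, where $D$ is diagonal with diagonal entries $\pm1$ and $\rank R\le r$. Then $\deg Q\ge\eta^5n^2/32$. Consequently, $\Delta(V_{r,s})\ge\eta^5n^2/32$ whenever $n\le s<(n-r)^2$.
\end{theorem}

The next theorem covers every pair $(r,s)$ for which an equation exists.

\begin{theorem}\label{thm:all}
Let $1\le r<n$ and $0\le s<(n-r)^2$, and put $c=(n-r)^2-s$ and $\mu=\min(r,n-r)$. Then
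\[
\Delta(V_{r,s})\le n^2\cdot4^{n^2/c}.
\]
If moreover $s\ge(n-r)^2/2$, then
\[
\Delta(V_{r,s})\ge\frac{\mu^2}{36}\cdot2^{\mu^2/(16c)}.
\]
\end{theorem}

For the parameters of \cite{KV22}, Theorem~\ref{thm:all} replaces $n^3$ by $5n^2$. It also gives the conjecture of \cite{GHIL16} for every $\varepsilon<1$. The three theorems together yield the following picture.

\begin{corollary}\label{cor:picture}
Fix $0<\alpha,\delta<1$, and let $r=\lfloor\alpha n\rfloor$.
\begin{enumerate}
\item If $\alpha<1/2$, then $n^{1+\delta}<\Delta(V_{r,\lfloor n^{1+\delta}\rfloor})\le O(n^{1+\delta}\log n)$.
\item If $\alpha>1/2$ and the characteristic is zero, then $\Delta(V_{r,\lfloor n^{1+\delta}\rfloor})=\Theta(n^2)$.
\item For $s=s(n)<(n-r)^2$, the degree $\Delta(V_{r,s})$ is polynomially bounded in $n$ if and only if $(n-r)^2-s=\Omega(n^2/\log n)$. For $s=(n-r)^2-1$ it is $2^{\Theta(n^2)}$.
\end{enumerate}
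\end{corollary}

Thus an exponential bound is unavoidable in the extreme case treated in \cite{KLPS14}. We are not aware of earlier lower bounds in these ranges that improve on \eqref{eq:trivial} by more than a constant factor.

The upper bounds use a comparison of dimensions, as in \cite{KV22}. There, the space of all polynomials of a given degree is composed with a single universal map. We treat each support of the sparse matrix separately, and for Theorem~\ref{thm:below} we search only among linear combinations of products of a few large minors. Such a product has high degree, but on a non-rigid matrix it expands into small minors of the low-rank part, and there are few of those. Measuring a matrix by the dimension spanned by products of its entries goes back to Shoup and Smolensky \cite{SS96}. Products of minors were used in algebraic complexity, for a different purpose, by Andrews and Forbes \cite{AF22}.

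A hint of the threshold is visible in factor analysis, where one studies matrices of the form diagonal plus rank $r$. The simplest equations there are the minors of size $r+1$ that avoid the diagonal, and these exist only if $2(r+1)\le n$ \cite{DSS07}. Theorem~\ref{thm:above} says that, once the rank is a constant factor beyond this point, nothing of subquadratic degree can replace them.

Some cases remain open. We do not know whether the logarithm in the first item of Corollary~\ref{cor:picture} is needed, what the right exponent is at $\alpha=1/2$, or whether Theorem~\ref{thm:above} holds in positive characteristic. Like those of \cite{KV22}, our equations are not explicit.

\subsection{Circuits for linear transformations}

A \emph{linear circuit} is a directed acyclic graph with $n$ input nodes, $n$ designated output nodes, and a scalar label on each edge. Its size is the number of edges. It computes the matrix whose $(i,j)$ entry is the sum, over the paths from input $i$ to output $j$, of the product of the labels along the path. Let $L_s$ be the closure of the set of matrices computed by circuits of size at most $s$, with no bound on the depth. Kumar and Volk \cite{KV22} showed that $\Delta(L_{n^2/200})\le n^3$. Products of minors give a nearly optimal bound here as well.

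\begin{theorem}\label{thm:circuits}
Let $n\le s<n^2$. Then
\[
s<\Delta(L_s)\le n^2(2n)^{8s/(n^2-s)}.
\]
If $s\le n^2/\log n$, then $\Delta(L_s)=O(s\log n)$.
\end{theorem}

For $s=n^2/200$ the degree is $O(n^{2.05})$, and it remains polynomial up to $s=(1-\eta)n^2$ for any constant $\eta>0$.

All our equations come from kernels of linear maps defined over the prime field, so their coefficients can be taken in that field. The upper bounds therefore hold over every field, whatever its size, with ``non-zero'' understood formally.

\subsection{Some basic tools}

We collect here the published results that we use. The $0\times0$ minor of a matrix is $1$ by convention.

\begin{fact}[Hodge \cite{Hod43}; see also \cite{BV88}]\label{fact:hodge}
Over any field, the products of $t$ maximal minors of a $k\times n$ matrix of variables, $k\le n$, span a space of dimension $\prod_{l=0}^{t-1}\binom{n+l}{k}\big/\binom{k+l}{k}$.
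\end{fact}

\begin{fact}[Cauchy decomposition \cite{DEP80}]\label{fact:cauchy}
Let $X$ be an $n\times n$ matrix of variables. Under the action of $\GL_n\times\GL_n$, the ring $\C[X]$ is a direct sum of pairwise non-isomorphic irreducible modules, one for each sequence $n\ge k_1\ge\dots\ge k_p\ge1$ with $p\ge0$. The module of a sequence is generated by the product of the leading principal minors of sizes $k_1,\dots,k_p$.
\end{fact}

For $\kappa=(\kappa_1\ge\dots\ge\kappa_t\ge0)$, let $S_\kappa(\C^t)$ be the irreducible $\GL_t$-module of highest weight $\kappa$. By Weyl's formula, its dimension is $\prod_{i<j}(\kappa_i-\kappa_j+j-i)/(j-i)$.

\begin{fact}[Skew Howe duality \cite{How95}]\label{fact:howe}
For a finite-dimensional complex vector space $A$, the exterior algebra of $A\otimes\C^t$ decomposes under $\GL(A)\times\GL_t$ as
\[
\Lambda(A\otimes\C^t)=\bigoplus_{\kappa\,:\,\kappa_1\le\dim A}S_{\kappa'}(A)\otimes S_\kappa(\C^t).
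\]
Here $\kappa'$ is the conjugate partition, and each $S_{\kappa'}(A)$ in the sum is a non-zero irreducible $\GL(A)$-module.
\end{fact}

Hoeffding's inequality \cite{Hoe63} states that a sum of $n$ independent $\{0,1\}$-valued random variables exceeds its mean by $a\ge0$ or more with probability at most $\exp(-2a^2/n)$. We also use the elementary estimates
\begin{equation}\label{eq:binom}
2^{\min(a,b)}\le\binom{a+b}{a}=\sum_i\binom ai\binom bi\le\sum_i\frac{(ab)^i}{(i!)^2}\le\exp\big(2\sqrt{ab}\big).
\end{equation}

\section{Degree Upper Bounds for Non-Rigid Matrices}\label{sec:upper}

Every upper bound in the paper is an instance of the following version of the argument of \cite{KV22}.

\begin{lemma}\label{lem:count}
Let $W$ be a finite-dimensional space of polynomials on $\F^{n\times n}$, and let $\Phi_1,\dots,\Phi_K$ be polynomial maps into $\F^{n\times n}$. Suppose that each space $\{Q\circ\Phi_j:Q\in W\}$ has dimension at most $D$, and that $\dim W>KD$. Then some non-zero $Q\in W$ vanishes on the images of all the maps.
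\end{lemma}

\begin{proof}
The linear map $Q\mapsto(Q\circ\Phi_1,\dots,Q\circ\Phi_K)$ has rank at most $KD$, so its kernel is non-zero.
\end{proof}

\subsection{A bound for all ranks and sparsities}

We begin with the upper bound of Theorem~\ref{thm:all}, which is the easiest of our results. A bound of this shape can also be derived from Chardin's estimate for Hilbert functions \cite{Cha89}, but a direct proof is short.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:all}]
Put $N=n^2$. For each set $T$ of $s$ positions, define the quadratic map
\[
\Phi_T(A,B,S)=\begin{pmatrix}I_r\\A\end{pmatrix}B+S,
\]
where $A$ is $(n-r)\times r$, $B$ is $r\times n$, and $S$ is supported on $T$. It has $\nu=r(2n-r)+s=N-c$ variables. The $n\times r$ matrices whose top $r\times r$ block is invertible are dense, so the images of the maps $\Phi_T$ are together dense in $V_{r,s}$.

Let $W$ consist of all polynomials of degree at most $d=\lfloor N\cdot4^{N/c}\rfloor$. There are at most $2^N$ sets $T$. For each of them, $W\circ\Phi_T$ has dimension at most $\binom{2d+\nu}{\nu}\le2^N\binom{d+\nu}{\nu}$. On the other hand,
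\[
\frac{\dim W}{\binom{d+\nu}{\nu}}=\prod_{i=\nu+1}^N\Big(1+\frac di\Big)\ge\Big(1+\frac dN\Big)^c>4^N.
\]
Lemma~\ref{lem:count} now gives the equation.
\end{proof}

\subsection{Products of minors}

To get below degree $n^2$ we choose $W$ more carefully. Let $W_{k,t}$ be the span of all products of $t$ minors of size $k\times k$ of an $n\times n$ matrix of variables $X$. Its elements are homogeneous of degree $kt$.

\begin{lemma}\label{lem:dimW}
For $1\le k\le n$ and $t\ge1$, we have $\dim W_{k,t}\ge\left(\binom nk\big/\binom{k+t}{k}\right)^{2t}$.
\end{lemma}

\begin{proof}
Substitute $X=A^{\mathsf T}B$, where $A$ and $B$ are $k\times n$ matrices in disjoint sets of variables. The minor of $X$ with rows $I$ and columns $J$ becomes $\det A_I\cdot\det B_J$. So the substitution maps $W_{k,t}$ onto the tensor square of the space in Fact~\ref{fact:hodge}. Each of the $t$ factors in Hodge's formula is at least $\binom nk/\binom{k+t}{k}$.
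\end{proof}

The next lemma compares this dimension with what is left of $W_{k,t}$ on non-rigid matrices. Write $\binom n{\le r}=\sum_{j\le r}\binom nj$.

\begin{lemma}\label{lem:criterion}
Let $1\le s\le n^2$, $1\le k\le n$ and $1\le t\le n^2/k$. Put
\[
H=s\log\frac{6n^2}{s},\qquad G=\frac{\binom nk}{\binom{k+t}{k}\binom n{\le r}}.
\]
If $t\log G>H$, then $W_{k,t}$ contains an equation for $V_{r,s}$. In particular, $\Delta(V_{r,s})\le kt$.
\end{lemma}

\begin{proof}
Fix a set $T$ of $s$ positions. Let $R$ be the product of an $n\times r$ and an $r\times n$ matrix of variables, and let $S$ have fresh variables on $T$ and zeros elsewhere.

By Laplace expansion, a $k\times k$ minor of $R+S$ is a signed sum of terms, each a $j\times j$ minor of $R$ times a $(k-j)\times(k-j)$ minor of $S$. The terms with $j>r$ vanish. Hence, for every $Q\in W_{k,t}$, the polynomial $Q(R+S)$ is a linear combination of expressions
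\[
(\text{a product of $t$ minors of $R$, each of size at most $r$})\cdot(\text{a monomial in $S$ of degree at most $kt$}).
\]
There are at most $\binom n{\le r}^{2t}$ choices for the first factor. For the second there are $\binom{s+kt}{s}\le(2en^2/s)^s\le2^H$ choices. The number of sets $T$ is $\binom{n^2}{s}\le2^H$.

By Lemma~\ref{lem:dimW} and the hypothesis,
\[
\dim W_{k,t}\ge G^{2t}\binom n{\le r}^{2t}>2^{2H}\binom n{\le r}^{2t},
\]
so Lemma~\ref{lem:count} applies.
\end{proof}

It remains to choose $k$ and $t$. We use minors of size about $n/2$ in general, and smaller ones when both $r$ and $\sqrt s$ are much smaller than $n$.

\begin{proof}[Proof of Theorem~\ref{thm:below}]
The lower bound is \eqref{eq:trivial}. For the upper bound, note that $(n-r)^2-s\ge\eta n^2$, so Theorem~\ref{thm:all} gives
\begin{equation}\label{eq:quadratic}
\Delta(V_{r,s})\le4^{1/\eta}n^2.
\end{equation}
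We may therefore assume that $n$ is large in terms of $\eta$. Let $H$ and $G$ be as in Lemma~\ref{lem:criterion}. Since $s\le n^2/4$, we have $n\le s\le H\le3s\log(n^2/s)$.

We first show that
\begin{equation}\label{eq:H}
\Delta(V_{r,s})=O_\eta(H).
\end{equation}
Take $k=\lfloor n/2\rfloor$ and $t=\lfloor H/(\eta^2n)\rfloor+1$. If $t>\eta^4n/16$, then $n^2=O_\eta(H)$, and \eqref{eq:H} follows from \eqref{eq:quadratic}. Otherwise, \eqref{eq:binom} gives $\binom{k+t}{k}\le\exp(\eta^2n/2)$. Hoeffding's inequality gives $\binom n{\le r}\le2^n\exp(-2\eta^2n)$, and $\binom nk\ge2^n/(n+1)$. Thus
\[
G\ge\frac{\exp(3\eta^2n/2)}{n+1}\ge2^{\eta^2n}.
\]
So $t\log G>H$, and Lemma~\ref{lem:criterion} yields an equation of degree $kt\le H/\eta^2+n$. This proves \eqref{eq:H}.

Now let $\rho=\max(r,\lceil\sqrt s\,\rceil)$ and $x=\log(n/\rho)$. If $x<18$, then either $\log(n/r)<18$ or $s=\Omega(n^2)$. In both cases \eqref{eq:H} is the bound claimed in the theorem.

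Suppose that $x\ge18$. Take $k=4\rho$ and $t=\lfloor H/(2\rho x)\rfloor+1$. The function $y\log(6n^2/y)$ is increasing on $(0,n^2]$ and $s\le\rho^2$, so $H\le\rho^2(2x+\log6)\le3\rho^2x$. Hence $t\le k$, and $kt\le16\rho^2\le n^2$. From
\[
\binom nk\ge\Big(\frac n{4\rho}\Big)^{4\rho},\qquad\binom{k+t}{k}\le2^{8\rho},\qquad\binom n{\le r}\le\Big(\frac{en}\rho\Big)^\rho
\]
we get
\[
\log G\ge4\rho(x-2)-8\rho-\rho(x+2)=\rho(3x-18)\ge2\rho x.
\]
So $t\log G>H$ again, and $\Delta(V_{r,s})\le kt$. If $\rho=r$, then $kt\le2H/\log(n/r)+4s$. If $\rho=\lceil\sqrt s\,\rceil$, then $kt\le16\rho^2\le64s$. Either bound is of the required form.
\end{proof}

\section{Degree Lower Bound for Rank Above $n/2$}\label{sec:above}

In this section we prove Theorem~\ref{thm:above}. The polynomials of degree at most $d$ that vanish on the matrices in question form the kernel of a linear map defined over $\Q$. We may therefore take $\F=\C$. For $\sigma\in\{\pm1\}^n$, write $D_\sigma=\diag(\sigma)$, and let
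\[
Z_r=\{D_\sigma+R:\sigma\in\{\pm1\}^n,\ \rank R\le r\}.
\]

The proof has two parts. First, at a small cost in rank, we turn any equation of degree $d$ into a linear combination of products of $O_\eta(d/n)$ minors. Then we show that, above rank $n/2$, such an equation needs $\Omega_\eta(n)$ minors in each product.

\subsection{Reduction to products of few minors}

Define the \emph{width} of a non-zero $Q\in\C[X]$ to be the maximum, over $u,v\in\C^n$, of the degree in $z$ of $Q(X+zuv^{\mathsf T})$. Only constants have width zero.

\begin{lemma}\label{lem:reduce}
Let $1\le h\le r$. If $Z_r$ has an equation of degree $d$, then $Z_{r-h+1}$ has an equation of width at most $d/h$.
\end{lemma}

\begin{proof}
Let $Q_0$ be the given equation. For $0\le i<h$, suppose that $Q_i$ is an equation for $Z_{r-i}$, of width $a_i$. Choose $u,v$ that attain the width, and let $Q_{i+1}\ne0$ be the coefficient of $z^{a_i}$ in $Q_i(X+zuv^{\mathsf T})$. Then $\deg Q_{i+1}\le\deg Q_i-a_i$. If $M\in Z_{r-i-1}$, the whole line $M+zuv^{\mathsf T}$ lies in $Z_{r-i}$, so $Q_{i+1}(M)=0$.

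It follows that $a_0+\dots+a_{h-1}\le d$. Hence $a_i\le d/h$ for some $i<h$, and this $Q_i$ vanishes on $Z_{r-i}\supseteq Z_{r-h+1}$.
\end{proof}

\begin{lemma}\label{lem:width}
A polynomial of width at most $t$ is a linear combination of products of $t$ minors of $X$, of arbitrary sizes.
\end{lemma}

\begin{proof}
The polynomials of width at most $t$, together with $0$, form a $\GL_n\times\GL_n$-submodule of $\C[X]$. By Fact~\ref{fact:cauchy}, it is a sum of some of the irreducible modules listed there. The generator of the module of $(k_1,\dots,k_p)$ has degree $p$ in $x_{1,1}$, so only modules with $p\le t$ occur. By the Cauchy--Binet formula, such a module is contained in the span of products of $p$ minors. Pad these products with empty minors.
\end{proof}

\subsection{Products of few minors do not suffice}

Fix $t\ge1$. Let $E=\C^{2n}$ have the orthonormal basis $e_1,\dots,e_n,f_1,\dots,f_n$, and let $w_1,\dots,w_t$ be the standard basis of $\C^t$. We work in $\mathcal F=\Lambda(E\otimes\C^t)$ with its usual Hermitian inner product, taken to be linear in the first argument. The unitary group $U(t)$ acts unitarily on $\mathcal F$.

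For a matrix $M$, let $\gamma_i(M)=e_i+\sum_jM_{i,j}f_j$, and let $\Gamma_M\subseteq E$ be the span of $\gamma_1(M),\dots,\gamma_n(M)$. Then
\[
\dim(\Gamma_M\cap\Gamma_{M'})=n-\rank(M-M').
\]
The vector
\[
\omega(M)=\bigwedge_{l=1}^t\bigwedge_{i=1}^n\big(\gamma_i(M)\otimes w_l\big)
\]
spans the line $\Lambda^{nt}(\Gamma_M\otimes\C^t)$. Up to sign, the maximal minors of $(I\mid M)$ are the minors of $M$. So every product of $t$ minors of $M$ is, up to sign, a coordinate of $\omega(M)$.

Let $Q$ be a non-zero linear combination of products of $t$ minors. Then there is $q\in\mathcal F$ with
\[
Q(M)=\langle\omega(M),q\rangle\qquad\text{for all }M.
\]
After projecting $q$ orthogonally and rescaling $Q$, we may assume that $q$ is a unit vector in the span of the $\omega(M)$. In particular, each $g\in U(t)$ acts on $q$ as the scalar $\det(g)^n$.

Put $b_j^{\pm1}=(e_j\pm f_j)/\sqrt2$. These vectors form an orthonormal basis of $E$, and
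\[
\Gamma_{D_\sigma}=\spn\{b_j^{\sigma_j}:j\in[n]\},\qquad\Gamma_{D_\sigma}^\perp=\spn\{b_j^{-\sigma_j}:j\in[n]\}.
\]
The wedge products of the vectors $b_j^{\pm1}\otimes w_l$ give an orthonormal basis of $\mathcal F$. Let $P_\sigma$ be the orthogonal projection onto the span of the basis elements that have more than $r$ factors among the $n$ vectors $b_j^{-\sigma_j}\otimes w_1$. We estimate $\langle P_\sigma q,q\rangle$ in two ways.

\begin{lemma}\label{lem:small}
If $r\ge n/2$, then $\langle P_\sigma q,q\rangle\le\exp(-2(r-n/2)^2/n)$ for some $\sigma$.
\end{lemma}

\begin{proof}
Consider a basis element that occurs in $q$. Exactly $n$ of its factors have the form $b_j^\tau\otimes w_1$, because this holds for each basis element occurring in an $\omega(M)$. Let $\mathcal A$ be the set of these $n$ pairs $(j,\tau)$.

For uniformly random $\sigma$, the number of $j$ with $(j,-\sigma_j)\in\mathcal A$ is a sum of $n$ independent $\{0,1\}$-valued variables, and its mean is $|\mathcal A|/2=n/2$. By Hoeffding's inequality, it exceeds $r$ with probability at most $\exp(-2(r-n/2)^2/n)$. All the $P_\sigma$ are diagonal in our basis, so the average of $\langle P_\sigma q,q\rangle$ over $\sigma$ obeys the same bound.
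\end{proof}

The second estimate uses the vanishing of $Q$. Its last step, in which symmetry bounds the loss from testing a single direction by a binomial coefficient, is similar in spirit to the postselection technique of quantum information theory \cite{CKR09}.

\begin{lemma}\label{lem:large}
If $Q$ vanishes on $Z_r$, then $\langle P_\sigma q,q\rangle\ge\binom{n+t-1}{t-1}^{-1}$ for every $\sigma$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_{D_\sigma}$. The wedge product gives a unitary, $U(t)$-equivariant identification
\[
\mathcal F=\Lambda(\Gamma\otimes\C^t)\otimes\Lambda(\Gamma^\perp\otimes\C^t).
\]
Let $\mathcal K_\kappa=S_{\kappa'}(\Gamma^\perp)\otimes S_\kappa(\C^t)$ be the summands of the second factor given by Fact~\ref{fact:howe}. They are the isotypic components for $U(t)$, and so they are mutually orthogonal. We claim that
\begin{equation}\label{eq:support}
q\in\Lambda(\Gamma\otimes\C^t)\otimes\bigoplus_{\kappa_1>r}\mathcal K_\kappa.
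\end{equation}

Let $Y\subseteq\Gamma^\perp$ be any subspace of dimension $r$, and put $A=\Gamma\oplus Y$. If $\Gamma_M\subseteq A$, then $\dim(\Gamma_M\cap\Gamma)\ge n-r$. Thus $\rank(M-D_\sigma)\le r$, and $q\perp\omega(M)$. The subspaces of the form $\Gamma_M$ are a Zariski open subset of the Grassmannian of $n$-dimensional subspaces of $A$. This subset contains $\Gamma$, so it is dense. Hence $q$ is orthogonal to the line $\Lambda^{nt}(\Gamma'\otimes\C^t)$ for every $n$-dimensional $\Gamma'\subseteq A$.

These lines span a non-zero $\GL(A)$-submodule of the $\det^n$-isotypic component of $\Lambda(A\otimes\C^t)$. By Fact~\ref{fact:howe} with $\kappa=(n,\dots,n)$, that component is irreducible, so the lines span all of it. Since $q$ itself transforms by $\det^n$, it is also orthogonal to every other isotypic component. Therefore
\[
q\perp\Lambda(A\otimes\C^t)=\Lambda(\Gamma\otimes\C^t)\otimes\Lambda(Y\otimes\C^t).
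\]
The sum of the spaces $\Lambda(Y\otimes\C^t)$ over all $Y$ is a $\GL(\Gamma^\perp)\times\GL_t$-module. By Fact~\ref{fact:howe} applied to $Y$, it meets every $\mathcal K_\kappa$ with $\kappa_1\le r$ non-trivially. By irreducibility it contains each of them. This proves \eqref{eq:support}.

Now $P_\sigma=I\otimes P$, where $P$ is the projection of $\Lambda(\Gamma^\perp\otimes\C^t)$ onto the $\GL_t$-weight spaces whose weight has first coordinate greater than $r$. Since $U(t)$ acts on $q$ by scalars of modulus one,
\[
\langle P_\sigma q,q\rangle=\langle(I\otimes\overline P)q,q\rangle,\qquad\text{where }\overline P=\int_{U(t)}g^{-1}Pg\,dg
\]
and $dg$ is the Haar probability measure. On $\mathcal K_\kappa$, the operator $P$ acts only through the factor $S_\kappa(\C^t)$. By Schur's lemma, $\overline P$ acts on $\mathcal K_\kappa$ as a scalar $p_\kappa$. Taking traces shows that $p_\kappa$ is the fraction of the dimension of $S_\kappa(\C^t)$ that lies in weights with first coordinate greater than $r$.

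Suppose $\kappa_1>r$, and let $\GL_{t-1}$ act on $w_2,\dots,w_t$. Under this group, the highest weight vector of $S_\kappa(\C^t)$ generates a copy of $S_{(\kappa_2,\dots,\kappa_t)}(\C^{t-1})$, on which the first coordinate of the weight is $\kappa_1$. Weyl's formula and $\kappa_1\le n$ give
\[
p_\kappa\ge\frac{\dim S_{(\kappa_2,\dots,\kappa_t)}(\C^{t-1})}{\dim S_\kappa(\C^t)}=\prod_{j=2}^t\frac{j-1}{\kappa_1-\kappa_j+j-1}\ge\prod_{j=2}^t\frac{j-1}{n+j-1}=\binom{n+t-1}{t-1}^{-1}.
\]
Together with \eqref{eq:support}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
Let $d=\deg Q$, $h=\lceil\eta n/2\rceil$ and $r'=r-h+1$. Then $r'\ge(1+\eta)n/2$. By Lemma~\ref{lem:reduce}, $Z_{r'}$ has an equation of some width $t\le d/h$. An equation for a non-empty set is not constant, so $t\ge1$. By Lemma~\ref{lem:width}, this equation is a linear combination of products of $t$ minors.

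Apply Lemmas~\ref{lem:small} and~\ref{lem:large} with $r'$ in place of $r$. With \eqref{eq:binom}, they give
\[
\exp(\eta^2n/2)\le\binom{n+t-1}{t-1}\le\exp\big(2\sqrt{nt}\big).
\]
Hence $t\ge\eta^4n/16$, and $d\ge ht\ge\eta^5n^2/32$. The last assertion of the theorem holds because $Z_r\subseteq V_{r,s}$ for $s\ge n$.
\end{proof}

\begin{remark}
The set of matrices of the form diagonal plus rank at most $r$ is irreducible, so for $s\ge n$ it lies in one irreducible component of $V_{r,s}$. Theorem~\ref{thm:above} applies to that component alone. Thus, for $\varepsilon>1/2$, quadratic degree is necessary even in the componentwise formulation of \cite{GHIL16}.
\end{remark}

\section{Degree Lower Bound for Nearly Maximal Sparsity}\label{sec:maximal}

In this section we prove the lower bound of Theorem~\ref{thm:all}, in any characteristic. Throughout, $m=n-r$ and $s=m^2-c$.

A generic matrix can be brought to rank $r$ by changing $m^2$ entries. We will find at least $2c$ disjoint blocks of entries such that one change is saved whenever a block lies on one of exponentially many hypersurfaces. The following standard observation then gives a degree bound. A \emph{cone} is a set closed under multiplication by non-zero scalars.

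\begin{lemma}\label{lem:blocks}
Let $\mathbf x_1,\dots,\mathbf x_L$ be disjoint blocks of variables, with $L\ge2c$. For each $l$, let $C_l$ be a cone in the space of values of $\mathbf x_l$ that has no equation of degree less than $D$. Let $Q$ be a non-zero polynomial in these and possibly other variables. If $Q$ vanishes whenever $\mathbf x_l\in C_l$ for at least $c$ indices $l$, then $\deg Q\ge cD$.
\end{lemma}

\begin{proof}
The set on which $Q$ is assumed to vanish is stable under scaling each block separately. So we may replace $Q$ by a non-zero component that is homogeneous in every block.

If $\deg Q<cD$, then fewer than $c$ blocks have degree $D$ or more, so some $c$ blocks have degree less than $D$. Consider these one at a time. Viewed as a polynomial in the remaining variables, $Q$ has a non-zero coefficient of degree less than $D$ in the current block $\mathbf x_l$. We can therefore substitute a point of $C_l$ for $\mathbf x_l$ and keep $Q$ non-zero. After $c$ substitutions this contradicts the hypothesis.
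\end{proof}

We write an $n\times n$ matrix as $\binom UX$, where $U$ consists of the top $r$ rows and $X$ of the bottom $m$ rows. When $c$ is large, each block is a part of a row of $X$.

\begin{lemma}\label{lem:largec}
If $\mu/4<c\le\mu^2/6$, then $\Delta(V_{r,s})\ge c\cdot2^{\mu^2/(6c)-2}$.
\end{lemma}

\begin{proof}
Let $p=\lceil2c/m\rceil$. Then $p<2c/\mu+1<6c/\mu\le\mu$. Hence $a=\lfloor\mu/p\rfloor$ satisfies $a\ge1$ and $a-1\ge\mu^2/(6c)-2$. Put $D=2^{a-1}$. For $U\in\F^{r\times n}$, let
\[
Z(U)=\{YU+S:Y\in\F^{m\times r},\ S\in\F^{m\times n}\text{ is $s$-sparse}\}.
\]
We first exhibit one matrix $U$ for which $Z(U)$ has no equation of degree less than $cD$.

Write $r=r_1+\dots+r_p$ and $m=m_1+\dots+m_p$, with all parts at least $a$. Let $U$ be block diagonal, with $j$-th block an $r_j\times(r_j+m_j)$ matrix $U_j$ whose maximal minors are all non-zero. This splits the columns into $p$ groups, and so splits the entries of $X$ into $mp\ge2c$ blocks, one for each row and column group.

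Every vector in $\F^{r_j+m_j}$ agrees with some vector of the row space of $U_j$ in $r_j$ positions. Let $C_j$ be the cone of vectors that agree with some vector of the row space in $r_j+1$ positions. Each choice of $r_j+1$ positions contributes a hyperplane to $C_j$, and the defining linear form of this hyperplane involves exactly those positions. So $C_j$ is a union of $\binom{r_j+m_j}{r_j+1}\ge2^{a-1}$ distinct hyperplanes, and it has no equation of degree less than $D$.

If at least $c$ blocks of $X$ lie in their cones, then $X$ differs from a matrix $YU$ in at most $m\sum_jm_j-c=s$ entries. That is, $X\in Z(U)$. Lemma~\ref{lem:blocks} shows that $U$ is as required.

For an arbitrary $U$, consider the linear map that sends a polynomial $P(X)$ of degree less than $cD$ to the tuple of polynomials $P(YU+S)$, one for each support of $S$. The set $Z(U)$ has no equation of degree less than $cD$ exactly when this map is injective. The matrix of the map is polynomial in $U$, so injectivity holds on a Zariski open set of matrices $U$. We have just seen that this set is non-empty.

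Given an equation $Q$ for $V_{r,s}$, choose $U$ in this open set such that $Q\binom UX$ is a non-zero polynomial in $X$. This polynomial vanishes on $Z(U)$, so $\deg Q\ge cD$.
\end{proof}

When $c$ is small, a single row does not offer enough hypersurfaces. We use one column to tie several rows together.

\begin{lemma}\label{lem:smallc}
If $1\le c\le\mu/4$, then $\Delta(V_{r,s})\ge c\cdot2^{\mu^2/(8c)}$.
\end{lemma}

\begin{proof}
Let $Q$ be an equation for $V_{r,s}$. Fix $U$ such that all its square minors are non-zero and $Q\binom UX$ is a non-zero polynomial in $X$. Let $b=\lfloor\mu/(2c)\rfloor$, so that $2\le b\le r$ and $b\ge\mu/(4c)$. Choose disjoint sets $I_1,\dots,I_{2c}$ of $b$ rows of $X$ each, and distinct columns $j_1,\dots,j_{2c}$. Let $J$ be the set of the other $n-2c$ columns. The $l$-th block consists of all variables in the rows $I_l$.

Fix $l$. For each $i\in I_l$, choose a set $P_i\subseteq J$ of size $r$, and let
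\[
y_i=X_{i,P_i}\,U_{P_i}^{-1}.
\]
Here $X_{i,P_i}$ is row $i$ of $X$ restricted to the columns $P_i$, and $U_{P_i}$ is the corresponding square submatrix of $U$. Thus $y_i$ is a row vector of $r$ independent linear forms, and $y_iU$ agrees with row $i$ of $X$ on $P_i$. Let $f$ be the determinant of the $b\times b$ matrix with rows
\begin{equation}\label{eq:gadget}
\big(y_{i,1},\ \dots,\ y_{i,b-1},\ X_{i,j_l}-y_iU_{j_l}\big),\qquad i\in I_l,
\end{equation}
where $U_{j_l}$ is column $j_l$ of $U$.

The $b^2$ entries of this matrix are independent linear forms, so $f$ is irreducible, and it depends on every variable that occurs in an entry. All entries of $U_{P_i}^{-1}$ are non-zero. Hence the variables of row $i$ on which $f$ depends are exactly those in the columns $P_i\cup\{j_l\}$. Different choices of $(P_i)_{i\in I_l}$ therefore give different irreducible hypersurfaces $\{f=0\}$. Since $|J|-r=m-2c\ge\mu/2$, their number is
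\[
\binom{|J|}{r}^b\ge2^{b\mu/2}\ge D:=2^{\mu^2/(8c)}.
\]

Let $C_l$ be the cone of values of the block for which some choice of $(P_i)_{i\in I_l}$ makes $f=0$ while the first $b-1$ columns of \eqref{eq:gadget} are independent. No minor of size $b-1$ is divisible by $f$, so $C_l$ contains a dense subset of each of the hypersurfaces. An equation for $C_l$ is then divisible by every one of the polynomials $f$, and so has degree at least $D$.

Now suppose that $c$ of the blocks of $X$ lie in their cones. We show that $\binom UX\in V_{r,s}$. For each of these blocks, the last column of \eqref{eq:gadget} is a combination of the others. So there is a column vector $z_l\in\F^r$, supported on the first $b-1$ coordinates, with
\[
X_{i,j_l}=y_i(U_{j_l}+z_l)\qquad\text{for all }i\in I_l.
\]
Obtain $U'$ from $U$ by adding $z_l$ to column $j_l$ for each of these $c$ indices $l$. For every row $i$ outside these blocks, define $y_i$ using an arbitrary $P_i\subseteq J$. Let $Y$ be the matrix with rows $y_i$.

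The matrix $\binom{U'}{YU'}$ has rank at most $r$, and its top part differs from $U$ in at most $c(b-1)$ entries. Since $U'$ equals $U$ on the columns $J$, row $i$ of $YU'$ agrees with row $i$ of $X$ on $P_i$. Each of the $cb$ rows in the chosen blocks also agrees in its column $j_l$. The total number of changed entries is at most $c(b-1)+m^2-cb=s$, as required. Lemma~\ref{lem:blocks} now gives $\deg Q\ge cD$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:all}]
We have
\[
\Delta(V_{r,s})\ge\frac c4\cdot2^{\mu^2/(8c)}.
\]
For $c\le\mu^2/6$ this follows from Lemmas~\ref{lem:largec} and~\ref{lem:smallc}. For $c>\mu^2/6$ it follows from \eqref{eq:trivial}, because $s\ge c$ by hypothesis. Put $x=\mu^2/c$. The minimum of $2^{x/16}/x$ over $x>0$ is $(e\ln2)/16>1/9$. Hence
\[
\frac c4\cdot2^{x/8}=\frac{\mu^2}4\cdot\frac{2^{x/16}}x\cdot2^{x/16}\ge\frac{\mu^2}{36}\cdot2^{x/16}.\qedhere
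\]
\end{proof}

\section{Degree Upper Bound for Matrices with a Small Circuit}\label{sec:circuits}

Finally, we prove Theorem~\ref{thm:circuits}. The reason products of minors help is that a minor of the computed matrix, however large, is multilinear in the edge labels. This is a consequence of the Lindstr\"om--Gessel--Viennot lemma, and we include a direct argument.

\begin{lemma}\label{lem:circuit-maps}
Let $s\ge n$. There are at most $(4s)^{3s}$ polynomial maps $\Phi:\F^s\to\F^{n\times n}$ whose images together contain every matrix with a circuit of size at most $s$, and such that every minor of every $\Phi$ is multilinear.
\end{lemma}

\begin{proof}
By adding edges labeled $0$, we may assume that a circuit has exactly $s$ edges. After deleting isolated nodes other than inputs and outputs, it has at most $2n+2s\le4s$ nodes. Name these by elements of $[4s]$, with the inputs first. The underlying graph is then described by a list of $s$ edges and a list of $n$ outputs, so there are at most $(4s)^{2s+n}\le(4s)^{3s}$ graphs. For each graph, let $\Phi$ map the edge labels to the computed matrix.

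Fix all labels except the label $z$ of one edge. A path uses this edge at most once, so $\Phi=M_0+zuv^{\mathsf T}$. Here $u_i$ is the total weight of the paths from input $i$ to the tail of the edge, and $v_j$ is the total weight of the paths from its head to output $j$. None of $M_0,u,v$ depends on $z$. As $uv^{\mathsf T}$ has rank at most one, every minor of $\Phi$ has degree at most one in $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuits}]
Every $s$-sparse matrix has a circuit of size $s$, so the lower bound follows in the same way as \eqref{eq:trivial}.

For the first upper bound, put $N=n^2$ and $d=\lfloor N(2n)^{8s/(N-s)}\rfloor$. Let $W$ consist of all polynomials of degree at most $d$. For each map $\Phi$ of Lemma~\ref{lem:circuit-maps}, the elements of $W\circ\Phi$ have degree at most $d$ in each variable, so this space has dimension at most $(d+1)^s$. By the choice of $d$,
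\[
(d+1)^{N-s}>N^{N-s}(4N)^{4s}\ge N^N(4s)^{3s}.
\]
Hence $\dim W\ge((d+1)/N)^N>(4s)^{3s}(d+1)^s$, and Lemma~\ref{lem:count} applies.

Now let $s\le n^2/\log n$. The bound just proved is then $O(n^2)$, so we may assume that $n$ is large. Take $k=\lfloor n/2\rfloor$ and $t=\lfloor7s\log(2n)/n\rfloor+1$. If $t>n/100$, then $n^2=O(s\log n)$ and we are done.

Otherwise, \eqref{eq:binom} gives $\binom{k+t}{k}\le\exp(n/7)$. Hence $\binom nk/\binom{k+t}{k}\ge2^{n/2}$, and $\dim W_{k,t}\ge2^{nt}$ by Lemma~\ref{lem:dimW}. By Lemma~\ref{lem:circuit-maps}, the elements of $W_{k,t}\circ\Phi$ have degree at most $t$ in each variable, so this space has dimension at most $(t+1)^s$. Since
\[
(4s)^{3s}(t+1)^s\le(2n)^{7s}<2^{nt},
\]
Lemma~\ref{lem:count} gives an equation for $L_s$ of degree $kt=O(s\log n)$.
\end{proof}

\end{document}
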